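\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\be}{\mathbf e}

\title{Global fluctuations for Multiple Orthogonal Polynomial Ensembles with rough test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duits, Fahs and Kozhan proved a Central Limit Theorem for polynomial linear statistics of Multiple Orthogonal Polynomial Ensembles whose nearest neighbor recurrence coefficients converge. We show that, under the same hypothesis, the theorem holds for test functions of Sobolev regularity $s>s_0$, where $s_0<1$ is an absolute constant. This includes all Lipschitz functions. If the limiting coefficients are non-degenerate, then $s>1/2$ suffices in the bulk, and this exponent is optimal. For Orthogonal Polynomial Ensembles and Angelesco ensembles, $s>1/2$ suffices everywhere.

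The main obstacle is that the correlation kernel is not symmetric. We replace symmetry by the positivity of the joint density, which we exploit through averages of ratios of characteristic polynomials and the FKG inequality. This gives a variance bound that is uniform over all polynomial ensembles. We also show that no such uniform bound holds for $s<3/4$.
\end{abstract}

\section{Introduction}

Let $d\mu_j=w_j\,d\mu$, $j=1,\dots,m$, be positive measures on $\R$ with finite moments. They form a \emph{perfect system} if for every $\vec k\in\mathbb Z_{\ge0}^m$ there is exactly one monic polynomial $p_{\vec k}$ of degree $|\vec k|=k_1+\dots+k_m$ with
$$\int p_{\vec k}(x)\,x^\ell\,d\mu_j(x)=0,\qquad 0\le \ell<k_j,\quad j=1,\dots,m.$$
This paper concerns the point processes attached to these multiple orthogonal polynomials. We ask how rough a test function can be while its linear statistic still has Gaussian fluctuations of order one.

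\subsection{Multiple Orthogonal Polynomial Ensembles}

A \emph{polynomial ensemble} is a probability measure on $\R^n$ of the form
\begin{equation}\label{eq:PE}
\frac1Z\det\big(x_i^{j-1}\big)_{i,j=1}^n\det\big(g_j(x_i)\big)_{i,j=1}^n\prod_{i=1}^n d\mu(x_i),
\end{equation}
where the $g_j$ are real and $x^\ell g_j\in L^1(\mu)$ for all $\ell\ge0$. Non-negativity of \eqref{eq:PE} is part of the definition. If $n=|\vec k|$ and the $g_j$ are the functions $x^\ell w_j$ with $0\le\ell<k_j$, then \eqref{eq:PE} is a \emph{Multiple Orthogonal Polynomial Ensemble} (MOPE) \cite{Kuijlaars}. For $m=1$ it is an Orthogonal Polynomial Ensemble. If the $\mu_j$ are supported in pairwise disjoint compact intervals $\Delta_j$, it is an \emph{Angelesco ensemble}. The linear statistic of a function $f$ is
$$X_n(f)=\sum_{i=1}^n f(x_i).$$

\subsection{Nearest neighbor recurrences}

The polynomials of a perfect system satisfy the relations \cite{VA}
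$$xp_{\vec k}=p_{\vec k+\vec e_\ell}+b_{\vec k,\ell}\,p_{\vec k}+\sum_{j=1}^m a_{\vec k,j}\,p_{\vec k-\vec e_j},\qquad \ell=1,\dots,m.$$
We work under the hypothesis of Duits, Fahs and Kozhan \cite{DFK}. For each $n$ we are given a perfect system of $m$ measures, with coefficients $a^{(n)}_{\vec k,j}$ and $b^{(n)}_{\vec k,j}$. The points $x_1,\dots,x_n$ are drawn from its MOPE with multi-index $\vec k_n$. Here $|\vec k_n|=n$, each $\vec k_{n+1}-\vec k_n$ is one of the $\vec e_j$, and $\vec k_n/n\to\vec\nu$. The hypothesis is that
\begin{equation}\label{eq:hyp}
a^{(n)}_{\vec k_{n+r},j}\to a_j,\qquad b^{(n)}_{\vec k_{n+r},j}\to b_j,\qquad \text{as } n\to\infty,
\end{equation}
for all $j$ and all fixed $r\in\mathbb Z$. Fixed systems in the multiple Nevai class are a special case. Put
$$c(v)=v+\sum_{j=1}^m\frac{a_j}{v-b_j}.$$

\begin{theorem*}[\cite{DFK}]
Assume \eqref{eq:hyp}, and let $f$ be a real polynomial. Then $X_n(f)-\E X_n(f)\to N(0,\sigma_f^2)$ in distribution, where
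\begin{equation}\label{eq:sigmapol}
\sigma_f^2=\sum_{\ell\ge1}\ell f_\ell f_{-\ell},\qquad f_\ell=\frac1{2\pi i}\oint f(c(v))\frac{dv}{v^{\ell+1}},
\end{equation}
and the contour is a large circle. Moreover, $\Var X_n(f)\to\sigma_f^2$.
\end{theorem*}

The last assertion is contained in the proof in \cite[Section 4]{DFK}, which shows that the cumulants converge. We use \eqref{eq:hyp} only through this theorem.

\subsection{Regularity of the test function}

Johansson \cite{Johansson} conjectured, for log-gases, that the Central Limit Theorem (CLT) holds whenever the limiting variance is finite. This is essentially the condition $f\in H^{1/2}$. Sosoe and Wong \cite{SW} and Landon and Sosoe \cite{LS} reached the class $H^{s}$, $s>1/2$, in the bulk for classes of Wigner matrices. Zhang \cite{Zhang} recently reached this class for Gaussian $\beta$-ensembles. These results rely on the particular random matrix model.

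Less is known when only the recurrence coefficients are controlled. For $m=1$, Breuer and Duits \cite{BD} passed from polynomials to $C^1$ functions for compactly supported measures in the Nevai class. They used the identity
$$\Var X_n(f)=\frac12\iint(f(x)-f(y))^2K_n(x,y)K_n(y,x)\,d\mu(x)d\mu(y)$$
for the correlation kernel $K_n$, in which the integrand is non-negative because $K_n$ is symmetric; see also \cite{Hardy}. For $m\ge2$ the integrand can change sign, and we know of no extension beyond polynomials under \eqref{eq:hyp}. Individual matrix models can be treated by other means. For example, deformed Wigner and sample covariance matrices are studied in \cite{DF,LSX} for functions with more than one derivative.

\subsection{Main results}

Let $u(z)=z+O(1/z)$ be the inverse of $c$ near infinity. We will see in Lemma \ref{lem:limit} that $u$ continues analytically to $\C\setminus\R$ and has continuous boundary values $u(x)=u(x+i0)$. Set
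$$\Sigma=\{x\in\R:\Im u(x)>0\},\qquad \mathcal B=\{x\in\Sigma: c'(u(x))\ne0\}.$$
We call the open set $\mathcal B$ the \emph{bulk}. It differs from $\Sigma$ by at most finitely many points. Define
\begin{equation}\label{eq:sigma}
\sigma_f^2=\frac1{4\pi^2}\iint_{\Sigma^2}(f(x)-f(y))^2\,
\Re\left[\frac{u'(x)u'(y)}{(u(x)-u(y))^2}-\frac{u'(x)\overline{u'(y)}}{(u(x)-\overline{u(y)})^2}\right]dx\,dy.
\end{equation}
For polynomials this agrees with \eqref{eq:sigmapol}. We say that \emph{the CLT holds for} $f$ if $\Var X_n(f)\to\sigma_f^2$ and $X_n(f)-\E X_n(f)\to N(0,\sigma_f^2)$ in distribution.

Test functions are real, and elements of the Sobolev space $H^s$, $s>1/2$, are taken to be continuous. We call $f$ \emph{tame} if, outside some compact set, it is locally Lipschitz and $f'$ grows at most polynomially.

\begin{theorem}[General systems]\label{thm:general}
There is an absolute constant $s_0<1$ with the following property. If \eqref{eq:hyp} holds, then the CLT holds for every tame $f\in H^s_{\rm loc}(\R)$ with $s>s_0$.
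\end{theorem}

This covers all tame functions that are $C^1$, locally Lipschitz, or locally H\"older with exponent greater than $s_0$. Nothing is assumed about the supports or the smoothness of the measures.

\begin{theorem}[Optimal exponent]\label{thm:optimal}
Assume \eqref{eq:hyp} and let $s>1/2$.
\begin{enumerate}
\item[(a)] Suppose that the $a_j$ are non-zero and the $b_j$ are distinct. Then the CLT holds for $f_1+f_2$, where $f_1\in H^s$ has compact support in $\mathcal B$ and $f_2$ is as in Theorem \ref{thm:general}.
\item[(b)] Suppose that $m=1$, or that the ensembles are Angelesco ensembles on intervals $\Delta_j$ independent of $n$. Then the CLT holds for every tame $f\in H^s_{\rm loc}(\R)$.
\end{enumerate}
\end{theorem}

The exponent $1/2$ cannot be lowered. The indicator function of an interval lies in $H^s$ for all $s<1/2$, and its variance diverges logarithmically already for the GUE \cite{CL}. The condition in (a) holds in all the examples of \cite{DFK} when the $\nu_j$ are positive; see Section \ref{sec:applications}.

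The following non-asymptotic estimates are the basis of Theorems \ref{thm:general} and \ref{thm:optimal}(b).

\begin{theorem}[Variance bounds]\label{thm:variance}
Let $I$ be a compact interval, and consider the inequality
\begin{equation}\label{eq:varbound}
\Var X_n(f)\le C\|f\|_{H^s}^2\qquad\text{for all $f\in H^s$ supported in $I$.}
\end{equation}
\begin{enumerate}
\item[(a)] If $s>s_0$, it holds for all polynomial ensembles, with $C=C(I,s)$.
\item[(b)] If $s>1/2$, it holds for all Orthogonal Polynomial Ensembles, with $C=C(I,s)$. It also holds for all Angelesco ensembles, with $C$ depending in addition on $\Delta_1,\dots,\Delta_m$.
\item[(c)] If $1/2<s<3/4$, no constant $C(I,s)$ works for all polynomial ensembles.
\end{enumerate}
\end{theorem}

The ideal statement would be the CLT for all tame $f\in H^s_{\rm loc}$, $s>1/2$, under \eqref{eq:hyp} alone. For general $m\ge2$ we do not prove this outside the bulk, nor for degenerate limits. Our constant $s_0$ is not explicit. Part (c) shows that a proof by variance bounds has to use more than the form \eqref{eq:PE}.

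\subsection{Overview of the paper}

In Section \ref{sec:ratios} we express the covariance of the Stieltjes transform through averages of ratios of characteristic polynomials, and we prove a comparison inequality for variances. Section \ref{sec:variance} proves Theorem \ref{thm:variance}. It also gives a local criterion for the exponent $1/2$. In Section \ref{sec:proofs} we prove Theorem \ref{thm:general} by polynomial approximation. We then use the Gaussian limit to verify the local criterion at all scales in the bulk, which gives Theorem \ref{thm:optimal}. Section \ref{sec:applications} contains examples.

\section{Ratios of characteristic polynomials}\label{sec:ratios}

In this section and the next we consider a single polynomial ensemble and write $X=X_n$. For complex random variables, $\Cov$ is bilinear and $\Var Y=\E|Y-\E Y|^2$. Put
$$P(z)=\prod_{i}(z-x_i),\qquad S(z)=\sum_i\frac1{z-x_i},\qquad L(z)=\sum_i\log(z-x_i),$$
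with the principal branch, and
$$R(z,w)=\E\frac{P(z)}{P(w)},\qquad T(z,w)=\frac{R(z,w)}{z-w},\qquad \Phi(z,w)=R(z,w)R(w,z).$$
We also use the centered versions
$$\widehat R(z,w)=e^{\E L(w)-\E L(z)}R(z,w),\qquad \widehat T(z,w)=\frac{\widehat R(z,w)}{z-w}.$$
If $\psi$ is positive and bounded, then multiplying \eqref{eq:PE} by $\prod_i\psi(x_i)$ and normalizing gives another polynomial ensemble. We call this a \emph{tilt}.

\subsection{A determinantal formula}

The next formula is known; see \cite{BOS} for $m=1$ and \cite{ASW} for polynomial ensembles. We include a short proof.

\begin{lemma}\label{lem:det}
For distinct points $z_1,\dots,z_k\in\C$ and $w_1,\dots,w_k\in\C\setminus\R$,
\begin{equation}\label{eq:det}
\det\big(T(z_a,w_b)\big)_{a,b=1}^k=\det\Big(\frac1{z_a-w_b}\Big)_{a,b=1}^k\ \E\prod_{a=1}^k\frac{P(z_a)}{P(w_a)}.
\end{equation}
Moreover, $\int T(x,w)g_j(x)\,d\mu(x)=0$ for all $j$.
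\end{lemma}

\begin{proof}
Consider the $n+k$ functions $1,x,\dots,x^{n-1}$ and $1/(x-w_b)$. Apply to them the $n+k$ functionals given by integration against $g_j\,d\mu$ and by evaluation at $z_a$. Let $\mathcal D$ be the determinant of the resulting matrix. Subtract from $1/(x-w_b)$ the unique polynomial of degree less than $n$ that makes the difference $r_b$ orthogonal to all $g_j$. This shows that $\mathcal D=(Z/n!)\det(r_b(z_a))$.

Now replace the first $n$ functionals by evaluations at $x_1,\dots,x_n$. The same operation is then Lagrange interpolation, with remainder $P(x)/(P(w_b)(x-w_b))$. The determinant becomes
$$\det(x_i^{j-1})\det\Big(\frac1{z_a-w_b}\Big)\prod_a\frac{P(z_a)}{P(w_a)}.$$
By multilinearity, its integral against $\frac1{n!}\det(g_j(x_i))\prod d\mu(x_i)$ is $\mathcal D$. Hence $\det(r_b(z_a))$ equals the right-hand side of \eqref{eq:det}. The case $k=1$ gives $r_b=T(\cdot,w_b)$.
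\end{proof}

If the $z_a$ and the $w_b$ both come in complex conjugate pairs, then the expectation in \eqref{eq:det} is positive. This is the main way in which the non-negativity of \eqref{eq:PE} will enter. The number of weights enters through the following form of the Christoffel--Darboux formula \cite{DK}.

\begin{lemma}\label{lem:rank}
For a MOPE with $m$ weights, $\widehat R(z,w)=\bp(z)^T\bq(w)$, where $\bp,\bq:\C\setminus\R\to\C^{m+1}$ are analytic and commute with complex conjugation.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:det}, $R(x,w)=(x-w)T(x,w)$ is a polynomial in $x$ of degree at most $n$ that is orthogonal to $x^\ell w_j$ for $0\le\ell\le k_j-2$. These are at least $n-m$ real linear conditions, and they are independent because $Z\neq0$. Expand $R(\cdot,w)$ in a real basis of the solution space, and multiply by the centering factors.
\end{proof}

\subsection{The Stieltjes transform}

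Let $d$ be the hyperbolic distance on the upper half-plane $\C^+$, with metric $|dz|/\Im z$. The first identity below is of the type studied in \cite{BE}.

\begin{lemma}\label{lem:cov}
For distinct $z,w\in\C\setminus\R$,
\begin{equation}\label{eq:cov}
\Cov(S(z),S(w))=\frac{\Phi(z,w)-1}{(z-w)^2},\qquad
\Var S(z)=\frac{1-|R(z,\bar z)|^2}{4(\Im z)^2}\le\frac1{4(\Im z)^2}.
\end{equation}
For $z,w\in\C^+$, $\lambda\in\C$ and $Y=L(z)-L(w)$,
\begin{equation}\label{eq:subgauss}
\E\big|e^{\lambda(Y-\E Y)}\big|\le e^{|\lambda|^2d(z,w)^2/8}.
\end{equation}
In particular, $\widehat R(z,w)\to1$ as $d(z,w)\to0$, uniformly over all polynomial ensembles.
\end{lemma}

\begin{proof}
Take $k=2$ in \eqref{eq:det}, with rows $z,w$ and columns $z',w'$, and rearrange:
$$\frac{\Cov\big(P(z)/P(z'),\,P(w)/P(w')\big)}{(z-z')(w-w')}
=\frac{\E\big[\frac{P(z)P(w)}{P(z')P(w')}\big]-R(z,w')R(w,z')}{(z-w')(w-z')}.$$
Letting $z'\to z$ and $w'\to w$ gives the first identity. The second is the case $w=\bar z$.

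Integrating $S$ along a geodesic gives $\Var Y\le d(z,w)^2/4$. This holds for every polynomial ensemble, and so for every tilt. The second derivative of $t\mapsto\log\E\, e^{t\Re(\lambda(Y-\E Y))}$ is a variance under a tilt, so it is at most $|\lambda|^2d(z,w)^2/4$. This proves \eqref{eq:subgauss}. For the last claim, apply the Schwarz lemma to $\lambda\mapsto\E e^{\lambda(Y-\E Y)}-1$ on the disk $|\lambda|\le1/d(z,w)$.
\end{proof}

The next lemma plays the role of Koebe's distortion theorem. Its proof uses Zalcman's rescaling argument \cite{Zalcman}.

\begin{lemma}\label{lem:distortion}
There is an absolute constant $C_0\ge1$ with the following property. Let $z,w\in\C^+$, and let $\E_1$ refer to the tilt of a polynomial ensemble by $|P(w)/P(z)|^2$. Then
$$|\E_1S(\zeta)-\E S(\zeta)|\le C_0/\Im\zeta,\qquad \zeta\in\C^+.$$
\end{lemma}

\begin{proof}
We may assume $z\ne w$. Put $\psi(x)=\frac{(x-w)(x-\bar w)}{(x-z)(x-\bar z)}$, and let $R_1$ refer to the tilted ensemble. Apply \eqref{eq:det} with rows $w,\bar w,\zeta$ and columns $z,\bar z,\xi$, and divide by the same identity without $\zeta$ and $\xi$. The quotient of the two Cauchy determinants is $\psi(\zeta)/(\psi(\xi)(\zeta-\xi))$. The quotient on the left is a Schur complement, so it differs from $T(\zeta,\xi)$ by a kernel of rank at most two. After centering, we find that
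\begin{equation}\label{eq:ranktwo}
\frac1{\zeta-\xi}\left(\frac{\psi(\zeta)e^{\theta(\zeta)}}{\psi(\xi)e^{\theta(\xi)}}\,\widehat R_1(\zeta,\xi)-\widehat R(\zeta,\xi)\right),\qquad \theta=\E_1L-\E L,
\end{equation}
has rank at most two.

The number $A=\sup_{\C^+}(\Im\zeta)|\theta'(\zeta)|$ is at most $2n$. Suppose that $A\to\infty$ along a sequence of ensembles and points $z,w$. Choose $\zeta_0$ with $(\Im\zeta_0)|\theta'(\zeta_0)|=(1-o(1))A$, and substitute
$$\zeta=\zeta_0+t/\theta'(\zeta_0),\qquad \xi=\zeta_0+t'/\theta'(\zeta_0).$$
For $t,t'$ in compact sets, the hyperbolic distances to $\zeta_0$ tend to zero. Hence $\widehat R\to1$ and $\widehat R_1\to1$. Also $|\theta'(\zeta)/\theta'(\zeta_0)|\le1+o(1)$, with value $1$ at $t=0$. By Montel's theorem and the maximum principle this ratio tends to $1$, so $\theta(\zeta)-\theta(\xi)\to t-t'$. Along a subsequence, a constant multiple of $\psi(\zeta)$ converges to a non-zero rational function $\psi_\infty(t)$, away from finitely many points.

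Put $\phi(t)=\psi_\infty(t)e^t$. The limit of \eqref{eq:ranktwo} shows that $(\phi(t)-\phi(t'))/(t-t')$ has rank at most two. A linear relation between three of its columns expresses $\phi$ as a rational function, which is a contradiction.
\end{proof}

\subsection{A comparison inequality}

We use the FKG inequality in the following form \cite{FKG,KR}. Suppose that a probability density $\rho$ with respect to a product measure on $\R^n$ satisfies $\rho(x\wedge y)\rho(x\vee y)\ge\rho(x)\rho(y)$. Then any two increasing square integrable functions have non-negative covariance.

The condition holds if $\rho$ vanishes outside the chamber $x_1<\dots<x_n$, is smooth and positive inside, and satisfies $\partial_i\partial_j\log\rho\ge0$ for $i\ne j$. To see this, integrate the mixed derivatives over the parallelogram with vertices $x\wedge y$, $x$, $y$, $x\vee y$, which lies in the chamber.

\begin{lemma}\label{lem:FKG}
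Let $f$ and $h$ be continuous and of polynomial growth. If $h+f$ and $h-f$ are non-decreasing, then $\Var X(f)\le\Var X(h)$ in every polynomial ensemble.
\end{lemma}

\begin{proof}
We may assume $Z>0$, so that $D(x)=\det(g_j(x_i))\ge0$ almost everywhere in the chamber. Replace $g_j\,d\mu$ by its convolution with a Gaussian of variance $\varepsilon$. The Gaussian kernel is strictly totally positive. By Andr\'eief's identity, the new $D$ is therefore smooth and positive in the chamber. The same identity expresses the two variances through finitely many integrals of continuous functions of polynomial growth against $g_j\,d\mu$. So they converge as $\varepsilon\to0$, and it suffices to treat the smoothed ensemble.

Fix $n-2$ points, and let $[ab]$ be the value of $D$ at these points together with $a$ and $b$, in increasing order. For $a<b<c<d$, the three-term Pl\"ucker relation gives
$$[ac][bd]=[ab][cd]+[ad][bc]\ge[ad][bc].$$
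(Inequalities of this kind are studied in \cite{Skandera}.) Taking $a,b$ near $x_i$ and $c,d$ near $x_j$ shows that $\partial_i\partial_j\log D\ge0$. The same holds for the Vandermonde determinant. By the FKG inequality,
\[\Var X(h)-\Var X(f)=\Cov(X(h+f),X(h-f))\ge0.\qedhere\]
\end{proof}

\section{Variance bounds}\label{sec:variance}

\subsection{Reduction to the Stieltjes transform}

As in \cite{Shcherbina,SW,LS}, we estimate a linear statistic scale by scale. For $y>0$ let
$$\Gamma_y(x,x')=\big|\Cov\big(S(x+iy),S(x'-iy)\big)\big|.$$
Write $\|\Gamma_y\|_J$ for the norm of the integral operator on $L^2(J)$ with this kernel. In proving upper bounds we may and do assume $1/2<s<1$.

\begin{lemma}\label{lem:HS}
Let $0<\delta\le1$. Suppose that $J$ contains the $\delta$-neighborhood of the compact support of $f\in H^s$. Then
$$\sqrt{\Var X(f)}\le C(s,\delta)\,\|f\|_{H^s}\int_0^\delta y^{s-1}\|\Gamma_y\|_J^{1/2}\,dy.$$
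\end{lemma}

\begin{proof}
Take an even $\varphi\in C_c^\infty(-1,1)$ with integral one, and an even $\chi\in C_c^\infty(-\delta,\delta)$ equal to one near zero. Set
$$\tilde f(x+iy)=\chi(y)\int f(x+yt)\varphi(t)\,dt.$$
By Plancherel's theorem, $\|\bar\partial\tilde f(\cdot+iy)\|_{L^2}\le C|y|^{s-1}\|f\|_{H^s}$. The Cauchy--Pompeiu formula reads
$$f(x)=-\frac1\pi\int_\C\frac{\bar\partial\tilde f(z)}{z-x}\,dA(z).$$
It extends from smooth $f$ to $H^s$, since by the Cauchy--Schwarz inequality the integral over the line $\Im z=y$ is $O(|y|^{s-3/2}\|f\|_{H^s})$. Summing over the points gives $X(f)=-\frac1\pi\int\bar\partial\tilde f\,S\,dA$. Now apply Minkowski's inequality in $y$.
\end{proof}

\subsection{Arbitrary polynomial ensembles}

By \eqref{eq:cov} we have $\Gamma_y\le1/(4y^2)$, which just fails to give an exponent below $1$. We gain a power of $y$ by studying
$$M(z,w)=\E\left|\frac{P(w)}{P(z)}\right|\ \E\left|\frac{P(z)}{P(w)}\right|,\qquad z,w\in\C^+.$$
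This function is symmetric, $M(z,z)=1$, and $M(z,w)\ge\max(1,|\Phi(z,\bar w)|)$. The next proof follows the method of differential inequalities for integral means of conformal maps \cite[Chapter 8]{Pommerenke}.

\begin{lemma}\label{lem:means}
Let $\tau>0$ be such that $\beta=\tau/2+C_0^2\tau^2\le1$, and let $J$ be a compact interval. Then
$$\int_JM(z,x+iy)^\tau\,dx\le C(J,\tau)\,y^{-\beta}M(z,i)^\tau,\qquad z\in\C^+,\quad 0<y\le1.$$
\end{lemma}

\begin{proof}
Let $w=x+iy$, and let the subscripts $\pm$ refer to the tilts by $|P(w)/P(z)|^{\pm1}$. Differentiating in $w$ and using Lemmas \ref{lem:distortion} and \ref{lem:cov}, we get
\begin{align*}
|\nabla\log M|&=|\E_+S(w)-\E_-S(w)|\le C_0/y,\\
\Delta\log M&=\Var_+S(w)+\Var_-S(w)\le1/(2y^2).
\end{align*}
Hence $V=M(z,\cdot)^\tau$ satisfies $\Delta V\le\beta V/y^2$.

On horizontal strips, $V$ and its derivatives grow at most polynomially in $x$. Put $K(y)=\int V(x+iy)\operatorname{sech}x\,dx$. Since $|\operatorname{sech}''|\le\operatorname{sech}$, integration by parts gives
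$$K''\le(\beta y^{-2}+1)K\le\beta(\beta+1)y^{-2}K,\qquad 0<y\le\beta.$$
The gradient bound gives $K+|K'|\le CV(i)$ on $[\beta,1]$. The differential inequality says that $y^{2\beta+2}(y^{-\beta-1}K)'$ is non-increasing on $(0,\beta]$, so this function is at least $-CV(i)$ there. Integrating from $y$ to $\beta$ yields $K(y)\le Cy^{-\beta}V(i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:variance}(a)]
Let $t=1/(8C_0^2)$ and $\tau=2t$, so that $\beta=3t/2$. Let $J$ be the $1$-neighborhood of $I$, and write $z=x+iy$, $w=x'+iy$. Applying Lemma \ref{lem:means} in each variable gives
$$\iint_{J^2}M(z,w)^{2t}\,dx\,dx'\le Cy^{-3t}.$$
By \eqref{eq:cov}, $\Gamma_y$ is bounded both by $1/(4y^2)$ and by $2M(z,w)/|x-x'|^2$. Therefore
$$\Gamma_y(x,x')^2\le Cy^{-4+2t}M(z,w)^t\,|x-x'|^{-2t}.$$
Since $4t<1$, the Cauchy--Schwarz inequality gives $\iint_{J^2}\Gamma_y^2\le Cy^{-4+t/2}$. Thus $\|\Gamma_y\|_J\le Cy^{-2+t/4}$, and Lemma \ref{lem:HS} proves the claim with $s_0=1-t/8$.
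\end{proof}

\subsection{A criterion for the exponent $1/2$}

Write vectors in $\C^{m+1}$ as $\bp=(\bp',\bp'')$, with $\bp'=(p_1,p_2)$. We say that a MOPE is \emph{regular} on a set $U\subset\C^+$ if the factorization in Lemma \ref{lem:rank} can be chosen so that, at every $w\in U$,
\begin{equation}\label{eq:regular}
\Im(p_1\bar p_2)\,\Im(q_1\bar q_2)<0,\qquad \bp''=B\bp',\qquad \bq''=B'\bq'.
\end{equation}
Here $B$ and $B'$ are \emph{real} matrices of norm at most $1/2$, which may depend on $w$.

\begin{proposition}\label{prop:regular}
Suppose that a MOPE is regular on $U=\{w\in\C^+:|w-x_0|<\rho\}$, where $x_0\in\R$. Then \eqref{eq:varbound} holds for all $s>1/2$, with $I=[x_0-\rho/40,x_0+\rho/40]$ and $C=C(m,s,\rho)$.
\end{proposition}

\begin{proof}
Call a function \emph{Herglotz} if it is analytic on $U$ with positive imaginary part. Let $x_1\in\R$ and $r>0$ be such that $U$ contains the half-disk of radius $2r$ about $x_1$. Put $Q=[x_1-r,x_1+r]$ and $z_1=x_1+ir$. Every Herglotz function $h$ satisfies
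\begin{equation}\label{eq:herglotz}
\int_Q|h(x+iy)|^2\,dx\le C\,\frac{r^2}{y}\,|h(z_1)|^2,\qquad 0<y\le r.
\end{equation}
To see this, scale to $r=1$ and let $\phi$ map the half-disk conformally onto the unit disk, with $\phi(z_1)=0$. Then $h=a+i\int\frac{\zeta+\phi}{\zeta-\phi}\,d\nu(\zeta)$, where $\nu$ is a measure on the circle and $|a|+\|\nu\|\le2|h(z_1)|$. On $Q\times(0,1]$ the map $\phi$ is bi-Lipschitz and $1-|\phi|\asymp y$. So each kernel in this representation has $L^2(Q+iy)$ norm $O(y^{-1/2})$.

\emph{Step 1: Herglotz functions.} Let $\Pi=\bp\bq^T$ and $H=p_1q_2-p_2q_1$. We have $\bp^T\bq=1$, and hence $\Tr\Pi^2=1$. Also
$$\Tr\Pi(z)\Pi(w)=\Phi(z,w).$$
If $G$ is a real $2\times2$ matrix with $\det G>0$, then $\bp'^TG\bq'\ne0$ on $U$. Indeed, otherwise $G\bq'$ would be a multiple of $(-p_2,p_1)$, and the two imaginary parts in \eqref{eq:regular} would have the same sign. In particular $H\ne0$. For real $t$ and $\lambda$ with $|\lambda|\le1/2$, \eqref{eq:regular} gives
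$$1+\lambda\Pi_{ij}-tH=\bp'^T\left(\begin{pmatrix}1&-t\\t&1\end{pmatrix}+\mathcal E\right)\bq',$$
where $\mathcal E$ is real and $\|\mathcal E\|\le3/4$. The matrix in the middle has positive determinant, so this expression does not vanish.

Put $N=1/H$ and $F=\Pi/H$. We have shown that $N+\lambda F_{ij}$ is never real on $U$. After changing the sign of $H$ if necessary, all these functions are Herglotz. Thus $|\Im F_{ij}|<2\Im N$.

Let $F^0=\Re F(z_1)$ and $g=(F_{ij}-F^0_{ij})/2$. At each point we can write $g=\alpha+\gamma N$ with $\alpha,\gamma$ real and $|\gamma|<1$. Therefore $h_{ij}=N-g^2/N$ satisfies
$$\Im h_{ij}=(1-\gamma^2)\Im N-\alpha^2\Im(1/N)>0.$$
So $h_{ij}$ is Herglotz, and $|h_{ij}(z_1)|\le2|N(z_1)|$.

\emph{Step 2: the covariance.} Put $V_1=1/|N|$ and $V_2=|N|+\sum_{i,j}|h_{ij}|$. Then $\|F-F^0\|^2\le C|N|V_2$. Since $\Tr F^2=N^2$, we have
$$2\,\Phi(z,\bar w)\,N(z)\overline{N(w)}=N(z)^2+\overline{N(w)}^{\,2}-\Tr\big(F(z)-\overline{F(w)}\big)^2.$$
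As $F^0$ is real, it follows that
$$|\Phi(z,\bar w)|\le C\big(V_1(z)V_2(w)+V_2(z)V_1(w)\big).$$
Apply \eqref{eq:herglotz} to $-1/N$, $N$ and the $h_{ij}$. The factors $|N(z_1)|$ cancel, and we obtain
\begin{equation}\label{eq:block}
\left(\iint_{Q^2}|\Phi(x+iy,x'-iy)|^2\,dx\,dx'\right)^{1/2}\le C\,\frac{r^2}y.
\end{equation}

\emph{Step 3: summation.} Let $J=[x_0-\rho/20,x_0+\rho/20]$ and $y\le\delta=\min(1,\rho/40)$. Split $J^2$ into the region $|x-x'|\le r=y$ and the regions $r/2<|x-x'|\le r$ with $r=2y,4y,\dots$ Only $r\le\rho/5$ occurs. Each region is covered by squares $Q^2$ with $x_1\in r\mathbb Z$, whose half-disks lie in $U$, and the intervals $Q$ have bounded overlap.

On such a region $\Gamma_y\le4r^{-2}(1+|\Phi|)$, by \eqref{eq:cov}. So by \eqref{eq:block} each region contributes $O(1/y)$ to the operator norm. Hence $\|\Gamma_y\|_J\le Cy^{-1}\log(2/y)$, and Lemma \ref{lem:HS} finishes the proof.
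\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:variance}(b)]
Let $m=1$. If $\mu_1$ has only $n$ points in its support, then the variance is zero. Otherwise $\Var S(w)>0$, because moving one point changes $S(w)$. By \eqref{eq:cov},
$$-4\Im(p_1\bar p_2)\Im(q_1\bar q_2)=|\bp^T\bq|^2-|\bp^T\bar\bq|^2=1-|R(w,\bar w)|^2>0.$$
The ensemble is thus regular on all of $\C^+$, and Proposition \ref{prop:regular} applies.

Next consider an Angelesco ensemble. It has exactly $k_j$ points in $\Delta_j$. With respect to the corresponding product of the $\mu_j$, the ordered points have density proportional to $\prod_{i<l}(x_l-x_i)^{e_{il}}$. Here $e_{il}=2$ for two points in the same interval and $e_{il}=1$ otherwise. So the FKG inequality applies.

By a partition of unity we may assume that $f$ vanishes on all the intervals but one, say $\Delta_1$. Let $y=(y_l)$ be the points outside $\Delta_1$. Given $y$, the points in $\Delta_1$ form the Orthogonal Polynomial Ensemble of the measure $\prod_l|x-y_l|\,d\mu_1(x)$. Hence $\Var(X(f)\mid y)\le C\|f\|_{H^s}^2$. The function $\phi(y)=\E[X(f)\mid y]$ satisfies
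$$|\partial_{y_l}\phi|=\Big|\Cov\Big(X(f),\sum_{x_i\in\Delta_1}\frac1{y_l-x_i}\ \Big|\ y\Big)\Big|\le C\|f\|_{H^s},$$
by the case $m=1$ applied to $f$ and to a smooth cutoff of $1/(y_l-x)$. Thus the functions $C\|f\|_{H^s}\sum_ly_l\pm\phi$ are increasing, and the FKG inequality gives
$$\Var\phi\le C^2\|f\|_{H^s}^2\Var\sum_ly_l.$$
Finally, $\sum_ly_l$ is the linear statistic of a fixed smooth function with compact support, so its variance is bounded by part (a).
\end{proof}

\subsection{A counterexample}

\begin{proof}[Proof of Theorem \ref{thm:variance}(c)]
After an affine change of variables we may take $I=[0,1]$. Let $t_k=k/n$ for $0\le k\le n$. Put $\varepsilon=(n\log n)^{-2}$ and $\varpi_k=\prod_{l\ne k}|t_k-t_l|$. Consider the Angelesco ensemble with $m=n$, $\vec k=(1,\dots,1)$ and
$$\mu_j=\varpi_{j-1}^{-1}\,\delta_{t_{j-1}+\varepsilon}+\varpi_j^{-1}\,\delta_{t_j-\varepsilon}.$$
Let $1+e_k\in\{0,1,2\}$ be the number of points at distance $\varepsilon$ from $t_k$. The $e_k$ determine the configuration. There are $\ell$ doubly occupied sites and $\ell+1$ empty sites, for some $\ell\ge0$.

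Put $\kappa=\sum_{k\ne l}|t_k-t_l|^{-1}=O(n^2\log n)$, so that $\varepsilon\kappa\to0$. Up to a common constant and a factor $1+O(\varepsilon\kappa)$, the probability of a configuration is
$$(2\varepsilon)^\ell\prod_{k<l}|t_k-t_l|^{e_ke_l}.$$
Let $\alpha_0,\dots,\alpha_\ell$ be the empty sites and $\gamma_1,\dots,\gamma_\ell$ the doubly occupied ones. By Cauchy's formula, the product is the modulus of the determinant with rows $(1,\frac1{\alpha_a-\gamma_1},\dots,\frac1{\alpha_a-\gamma_\ell})$. Expanding it, we see that the total weight of the configurations with a given $\ell$ is at most $(n+1)(2\varepsilon\kappa)^\ell/\ell!$. The $n+1$ configurations with $\ell=0$ have weight one each. So with probability tending to one there is a single empty site $t_k$, and $k$ is asymptotically uniform on $\{0,\dots,n\}$.

Take $\varphi\in C_c^\infty(-1,1)$ with $\varphi(0)=1$, and let $f(x)=\sum_{j<n}\varphi((x-t_j-\varepsilon)/\varepsilon)$. If $t_k$ is the only empty site, then $X(f)=k$. Hence $\Var X(f)\ge c_0n^2$ for some $c_0>0$. On the other hand, interpolation between $L^2$ and $H^1$ gives $\|f\|_{H^s}^2\le Cn\varepsilon^{1-2s}$. This is $o(n^2)$ when $s<3/4$.
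\end{proof}

\section{Proofs of Theorems \ref{thm:general} and \ref{thm:optimal}}\label{sec:proofs}

From now on we assume \eqref{eq:hyp}, and we indicate the dependence on $n$.

\subsection{Polynomial approximation}\label{ss:approx}

Consider the seminorm
$$\|f\|_*=\limsup_{n\to\infty}\sqrt{\Var X_n(f)}.$$
Suppose that $\|f-h_k\|_*\to0$ for some polynomials $h_k$. By the theorem of \cite{DFK} and Chebyshev's inequality, $X_n(f)-\E X_n(f)$ then converges to a centered Gaussian with variance
$$\lim_{k}\sigma^2_{h_k}=\lim_n\Var X_n(f).$$
The next lemma removes the need for any assumption on the supports.

\begin{lemma}\label{lem:tail}
There is an $L_0$ with the following property. If $f$ is tame, locally Lipschitz, and vanishes on $[-L,L]$ for some $L>L_0$, then $\|f\|_*=0$.
\end{lemma}

\begin{proof}
Let $L_0$ bound $|c|$ on a closed annulus centered at the origin that surrounds all $b_j$. Estimate $f_\ell$ on the outer circle and $f_{-\ell}$ on the inner circle in \eqref{eq:sigmapol}. This gives $\|x^j\|_*\le CL_0^j$.

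Suppose that $|f'(x)|\le A|x|^N$. For $2k\ge N$ we then have $|f'(x)|\le AL^{N-2k}x^{2k}$ almost everywhere. By Lemma \ref{lem:FKG},
$$\|f\|_*\le AL^{N-2k}\|x^{2k+1}\|_*\le CAL^{N-2k}L_0^{2k+1}.$$
Now let $k\to\infty$.
\end{proof}

Let $f\in H^s_{\rm loc}$ be tame, with $s>s_0$. Take $L$ large and $\chi\in C_c^\infty(\R)$ equal to one on $[-L,L]$. Choose polynomials $h_k$ with $\chi(f-h_k)\to0$ in $H^s$. By Lemma \ref{lem:tail} and Theorem \ref{thm:variance}(a),
\begin{equation}\label{eq:approx}
\|f-h_k\|_*=\|\chi(f-h_k)\|_*\le C\|\chi(f-h_k)\|_{H^s}\to0.
\end{equation}
In the setting of Theorem \ref{thm:optimal}(b), the same argument works for all $s>1/2$, by Theorem \ref{thm:variance}(b). It remains to identify the limiting variance.

\subsection{The limiting covariance}

\begin{lemma}\label{lem:limit}
The function $u$ continues analytically to $\C\setminus\R$ and satisfies $c(u(z))=z$. It maps $\C^+$ into $\C^+$ and has continuous boundary values. Locally uniformly on $(\C\setminus\R)^2$,
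\begin{equation}\label{eq:Rlimit}
\widehat R_n(z,w)\to\sqrt{u'(z)}\sqrt{u'(w)}\ \frac{z-w}{u(z)-u(w)},
\end{equation}
where $\sqrt{u'}\to1$ at infinity.
\end{lemma}

\begin{proof}
Write $\sigma(f,g)=\lim\Cov(X_n(f),X_n(g))$. For polynomials, \eqref{eq:sigmapol} gives
\begin{equation}\label{eq:double}
\sigma(f,g)=\frac1{(2\pi i)^2}\oint\oint\frac{f(c(v))\,g(c(v'))}{(v-v')^2}\,dv\,dv',
\end{equation}
over two nested large circles. Substitute $v=u(z)$ and $v'=u(w)$. Subtract the same integral with kernel $(z-w)^{-2}$, which vanishes. We get
$$\sigma(f,g)=\frac1{(2\pi i)^2}\oint\oint f(z)g(w)\,\partial_z\partial_w\log\frac{u(z)-u(w)}{z-w}\,dz\,dw.$$
By \eqref{eq:approx}, this extends to smooth Lipschitz functions that are analytic in a sufficiently large disk. For large non-real $z$ and $w$, Cauchy's formula gives
\begin{align*}
\Cov(X_n(x),S(w))&\to u'(w)-1,\\
\Cov(L(z),L(w))&\to\log\frac{u(z)-u(w)}{z-w}.
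\end{align*}

The covariances in the first line are locally bounded on $\C\setminus\R$, by \eqref{eq:cov}. By Vitali's theorem, $u'$ and hence $u$ continue to both half-planes. The identity $c(u(z))=z$ persists. So $u$ is injective, $u'\ne0$, and $u$ takes no real values. Since $u(z)$ is a root of a monic polynomial with coefficients continuous in $z$, its cluster set at a real point is finite and connected. This gives the continuous boundary values.

The variables $L(z)-\E L(z)$ are jointly asymptotically Gaussian, by Section \ref{ss:approx}. Since $\Re L(\bar w)=\Re L(w)$, the bound \eqref{eq:subgauss} gives uniform integrability and local boundedness of $\widehat R_n$ for $z,w$ in either half-plane. So \eqref{eq:Rlimit} holds for large $z,w$, and then everywhere by Vitali's theorem.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:general} and \ref{thm:optimal}(b)]
Let $f$ be a polynomial. Then \eqref{eq:double} can be written as
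$$\sigma(f,f)=\frac1{8\pi^2}\oint\oint\left(\frac{f(c(v))-f(c(v'))}{v-v'}\right)^2dv\,dv'.$$
Substitute $v=u(z)$ and $v'=u(w)$, and contract both contours onto the two sides of a real interval. This is allowed because $u$ is algebraic and bounded there, so that $u'$ is integrable. The two sides cancel where $u$ is real, and we obtain \eqref{eq:sigma}.

In view of \eqref{eq:approx}, it now suffices to show that \eqref{eq:sigma} converges absolutely and is at most $C\|f\|_{H^s}^2$ for every $s>1/2$. Let $v=u(x)$, and let $v'$ be $u(y)$ or its conjugate. The two terms of the kernel have modulus $|c'(v)c'(v')|^{-1}|v-v'|^{-2}$. Away from $v=v'$ this is integrable, and $f$ is bounded.

Suppose instead that $v,v'$ are near a point $v_*$ at which $c-x_*$ vanishes to order $k\ge1$. Then $|x-x_*|\asymp|v-v_*|^k$ and $|c'(v)|\asymp|v-v_*|^{k-1}$, and likewise for $y$ and $v'$. By symmetry assume $|y-x_*|\le|x-x_*|$. Then $|x-y|\le C|v-v'||v-v_*|^{k-1}$, so the modulus is at most
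$$\frac C{|x-y|^2}\left|\frac{x-x_*}{y-x_*}\right|^{1-1/k}.$$
The region $|y-x_*|\ge|x-x_*|/2$ contributes at most $C\|f\|^2_{H^{1/2}}$. In the remaining region we use $|f(x)-f(y)|^2\le C\|f\|_{H^s}^2|x-x_*|^{2s-1}$. Its contribution is at most $C\|f\|_{H^s}^2\int|x-x_*|^{2s-2}dx$ over a bounded interval, and this integral is finite.
\end{proof}

\subsection{Regularity in the bulk}

Assume now that the $a_j$ are non-zero and the $b_j$ are distinct. Define
$$\be(v)=\Big(1,\frac1{v-b_1},\dots,\frac1{v-b_m}\Big)^T,\qquad \mathbf f=\sqrt{u'}\,\be(u),$$
and let $\langle\alpha,\gamma\rangle=\alpha^TA\gamma$ with $A=\operatorname{diag}(1,-a_1,\dots,-a_m)$. Then
\begin{equation}\label{eq:pairing}
\langle\be(v),\be(v')\rangle=\frac{c(v)-c(v')}{v-v'},
\end{equation}
so the limit in \eqref{eq:Rlimit} is $\langle\mathbf f(z),\mathbf f(w)\rangle$. It has rank $m+1$, which is the largest rank that Lemma \ref{lem:rank} allows. As a result, for large $n$ we can write
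\begin{equation}\label{eq:frames}
\widehat R_n(z,w)=\langle\bp_n(z),\bq_n(w)\rangle,\qquad \bp_n,\bq_n\to\mathbf f\ \text{ locally uniformly on }\C\setminus\R,
\end{equation}
where $\bp_n,\bq_n$ are analytic and commute with conjugation.

Indeed, choose real combinations $\lambda_0,\dots,\lambda_m$ of the functionals $\phi(\zeta)+\phi(\bar\zeta)$ and $i(\phi(\zeta)-\phi(\bar\zeta))$ that are dual to the components of $\mathbf f$. The real matrices $A_n=(\widehat R_n(\lambda_i,\lambda_j))$ tend to $A$. By the rank bound,
$$\widehat R_n(z,w)=\sum_{i,j}\widehat R_n(z,\lambda_j)(A_n^{-1})_{ji}\widehat R_n(\lambda_i,w),$$
which gives \eqref{eq:frames}.

For $\mathbf v\in\C^{m+1}$ put $\omega(\mathbf v)=\Re\mathbf v\wedge\Im\mathbf v$. When it is non-zero, $\hat\omega=\omega/|\omega|$ describes the oriented real plane spanned by $\Re\mathbf v$ and $\Im\mathbf v$. This plane does not change if $\mathbf v$ is multiplied by a non-zero complex number.

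The vectors $\bp_n(w)$ and $\bq_n(w)$ need not converge when $w$ approaches the real line as $n\to\infty$. The key fact is that their planes do, however fast the approach.

\begin{proposition}\label{prop:planes}
Let $x_0\in\mathcal B$, $u_0=u(x_0)$ and $\omega_0=\hat\omega(\be(u_0))$. If $n\to\infty$ and $w\to x_0$ with $w\in\C^+$, then $\hat\omega(\bp_n(w))\to\omega_0$ and $\hat\omega(\bq_n(w))\to\omega_0$.
\end{proposition}

\begin{proof}
We use only \eqref{eq:frames} and the following consequence of \eqref{eq:det}. If the rows and the columns both come in conjugate pairs, then
\begin{equation}\label{eq:positivity}
\det\big(\widehat T_n(z_a,w_b)\big)\Big/\det\Big(\frac1{z_a-w_b}\Big)>0.
\end{equation}
Both facts are preserved when the two arguments of $\widehat R_n$ are exchanged. So it suffices to treat $\bp=\bp_n(w)$. Write $w=x+iy$ and $\omega=\omega(\bp)$. All limits are taken as $n\to\infty$ and $w\to x_0$.

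\emph{Step 1: $y|\bp|^2=o(|\omega|)$.} Fix $\xi\in\C^+$. The $2\times2$ case of \eqref{eq:positivity} shows that
$$\theta(w)=\widehat T_n(w,\bar\xi)/\widehat T_n(w,\xi)$$
maps $\C^+$ analytically into the unit disk. For fixed small $y_0$, \eqref{eq:Rlimit} gives
$$|\theta(x+iy_0)|\to\left|\frac{u(x_0+iy_0)-u(\xi)}{u(x_0+iy_0)-\overline{u(\xi)}}\right|\le1-c_0.$$
Here $c_0>0$ is independent of $y_0$, because $\Im u_0>0$. By the Schwarz--Pick lemma, $1-|\theta(w)|\ge\frac y{2y_0}(1-|\theta(x+iy_0)|)$ for $y\le y_0$. Since $y_0$ is arbitrary, $(1-|\theta(w)|)/y\to\infty$. On the other hand, \eqref{eq:frames} gives
$$(1-|\theta(w)|^2)\,|\widehat T_n(w,\xi)|^2=|\widehat T_n(w,\xi)|^2-|\widehat T_n(\bar w,\xi)|^2\le C|\omega|+Cy|\bp|^2.$$
Fix $m+1$ points $\xi$ for which the vectors $\mathbf f(\xi)$ are independent. For at least one of them, $|\bp|\le C|\widehat T_n(w,\xi)|$. The claim follows. In particular, $\omega\ne0$ eventually.

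\emph{Step 2: an inequality for the limit points.} Suppose that $\hat\omega(\bp)\to\hat\omega(\mathbf v)$ along a sequence. Every limit point has this form, since decomposable bivectors form a closed set.

Let $\chi(v)=(c(v)-x_0)\prod_j(v-b_j)$, a real polynomial of degree $m+1$, and let $\mathcal A=\R[v]/(\chi)$. We can write
$$\frac{\langle\mathbf v,\be(t)\rangle}{x_0-c(t)}=-\frac{B(t)}{\chi(t)}$$
for a polynomial $B$ of degree at most $m$. Let $\Lambda_{\mathbf v}(\phi)$ be the sum of the residues of $B\phi/\chi$ at the zeros of $\chi$. Then
$$\Lambda_{\mathbf v}\Big(\frac1{\cdot-t}\Big)=\frac{\langle\mathbf v,\be(t)\rangle}{x_0-c(t)}.$$
The map $\mathbf v\mapsto\Lambda_{\mathbf v}$ is the complexification of an isomorphism from $\R^{m+1}$ onto the dual of $\mathcal A$. By \eqref{eq:pairing}, $\Lambda_{\be(u_0)}$ is evaluation at $u_0$.

Fix distinct points $\zeta_1,\dots,\zeta_{k-1},\xi_1,\dots,\xi_k\in\C^+$. Apply \eqref{eq:positivity} with rows $w,\bar w,\zeta_i,\bar\zeta_i$ and columns $\xi_j,\bar\xi_j$. In the first two rows of the numerator, replace $w$ and $\bar w$ by $x$ in the factors $1/(z_a-w_b)$. This changes the determinant by $O(y|\bp|^2)=o(|\omega|)$, and the result is linear in $\omega$. Divide by $|\omega|$ and pass to the limit.

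Up to a positive factor, we obtain $\Lambda_{\mathbf v}\otimes\Lambda_{\bar{\mathbf v}}$ applied, in the variables $v$ and $v'$, to the Cauchy determinant with rows $v,v',u(\zeta_i),\overline{u(\zeta_i)}$ and columns $u(\xi_j),\overline{u(\xi_j)}$. That determinant equals $\kappa\,(v-v')\psi(v)\psi(v')$, where
$$\psi=\frac{\prod_{i<k}\pi_{u(\zeta_i)}}{\prod_{j\le k}\pi_{u(\xi_j)}},\qquad \pi_t(v)=(v-t)(v-\bar t).$$
The argument of the constant $\kappa\ne0$ depends only on $k$, since all the points lie in $\C^+$. By the same formula, the denominator in \eqref{eq:positivity} is a positive multiple of $i\kappa$. We conclude that
\begin{equation}\label{eq:cone}
\Im\Big(\Lambda_{\mathbf v}(v\psi)\,\overline{\Lambda_{\mathbf v}(\psi)}\Big)\ge0.
\end{equation}
By continuity, this also holds when some of the points coincide.

\emph{Step 3: no limit point other than $\omega_0$ is close to $\omega_0$.} Since $c'(u_0)\ne0$, the non-real number $u_0$ is a simple zero of $\chi$. Hence $\mathcal A=\C\times\mathcal A'$, where the first factor is evaluation at $u_0$.

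For $t$ in the open set $u(\C^+)$, the polynomial $\pi_t$ is a unit of $\mathcal A$. The quotients $\prod\pi_{t_i}/\prod\pi_{t_i'}$ with equally many factors form a group. The logarithmic derivatives of $\pi_t$ with respect to $\Re t$ and $\Im t$ span $\mathcal A$ as $t$ varies. Indeed, a functional that annihilates them has $B(t)/\chi(t)=0$ on an open set. By the inverse function theorem, the group contains a neighborhood of $1$, and hence the identity component of the group of units. The functions $\psi$ form a coset of this group. So their classes contain a set $(\C\setminus\{0\})\times O$, where $O\subset\mathcal A'$ is open and non-empty.

If $\hat\omega(\mathbf v)$ is close to $\omega_0$, we can change the oriented basis of its plane so that
$$\Lambda_{\mathbf v}(\phi)=\phi(u_0)+\Lambda'(\phi),$$
where $\Lambda'$ factors through $\mathcal A'$. Put $a=\Lambda_{\mathbf v}(\psi)$ and $b=\Lambda'((v-u_0)\psi)$. Then \eqref{eq:cone} reads
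$$|a|^2\Im u_0+\Im(b\bar a)\ge0.$$
Fix the component of $\psi$ in $O$ and vary $\psi(u_0)$. Then $b$ is fixed, while $a$ runs through a dense subset of $\C$. This forces $b=0$. Since $O$ spans $\mathcal A'$ and $v-u_0$ is invertible in $\mathcal A'\otimes\C$, we get $\Lambda'=0$. Thus $\hat\omega(\mathbf v)=\omega_0$.

\emph{Step 4: connectedness.} By Step 3, for every small $\varepsilon>0$ there is no limit point at distance exactly $\varepsilon$ from $\omega_0$. Suppose that $\hat\omega(\bp_{n_k}(w_k))$ stays at distance more than $\varepsilon$ from $\omega_0$ along some sequence. By \eqref{eq:frames}, we can choose $y_k\to0$ so slowly that $\hat\omega(\bp_{n_k}(x_0+iy_k))\to\omega_0$. By Step 1, $\hat\omega(\bp_{n_k})$ is continuous on the segment from $x_0+iy_k$ to $w_k$ for large $k$. So it is at distance exactly $\varepsilon$ from $\omega_0$ somewhere on this segment. This produces a limit point at distance $\varepsilon$, which is a contradiction.
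\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}(a)]
Let $x_0\in\mathcal B$, and let $E$ be the real plane of $\be(u_0)$. By \eqref{eq:pairing},
$$\langle\be(u_0),\be(u_0)\rangle=c'(u_0)\ne0,\qquad \langle\be(u_0),\overline{\be(u_0)}\rangle=0.$$
So the form is non-degenerate on $E$, and $\R^{m+1}=E\oplus E^\perp$. Express $\bp_n$ in the basis consisting of $\Re\be(u_0)$, $\Im\be(u_0)$ and a basis of $E^\perp$. Express $\bq_n$ in the dual basis. Then $\widehat R_n(z,w)=\bp_n(z)^T\bq_n(w)$. In these two bases, $\be(u_0)$ has coordinates
$$(1,i,0,\dots,0)\qquad\text{and}\qquad \tfrac12c'(u_0)\,(1,-i,0,\dots,0).$$
This pair satisfies \eqref{eq:regular} with $B=B'=0$. Condition \eqref{eq:regular} depends only on the two oriented planes, and it persists when they are moved slightly. By Proposition \ref{prop:planes}, there is a $\rho>0$ such that the ensembles are regular on $\{w\in\C^+:|w-x_0|<\rho\}$ for all large $n$.

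Let $K\subset\mathcal B$ be compact. Proposition \ref{prop:regular} and a partition of unity give $\|f\|_*\le C\|f\|_{H^s}$ for all $f\in H^s$ supported in $K$. The function $f_1$ is a limit in $H^s$ of smooth functions supported in a fixed set $K$ of this kind. Together with \eqref{eq:approx}, this gives polynomials that converge to $f_1+f_2$ in $\|\cdot\|_*$, and also in $H^{s'}$ near $\overline\Sigma$ for some $s'>1/2$. The conclusion follows from Section \ref{ss:approx} and the continuity of \eqref{eq:sigma}.
\end{proof}

\section{Applications}\label{sec:applications}

If all $a_j$ are positive, then $\mathcal B=\Sigma$. Indeed, for $x\in\Sigma$ the equation $\Im c(u(x))=0$ gives $\sum_ja_j|u(x)-b_j|^{-2}=1$. Since $u(x)$ is not real, it follows that $\Re c'(u(x))>0$.

\subsection{GUE with external source and Wishart ensembles}

For the GUE with an external source that has distinct eigenvalues $h_j$ of multiplicities $k_j$, the limits in \eqref{eq:hyp} are $a_j=\nu_j$ and $b_j=h_j$. For complex Wishart matrices with weights $x^\alpha e^{-n\sigma_jx}$, where the $\sigma_j>0$ are distinct, they are
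$$a_j=\frac{\nu_j}{\sigma_j^2},\qquad b_j=\frac1{\sigma_j}+\sum_{r=1}^m\frac{\nu_r}{\sigma_r}.$$
Both computations are in \cite[Section 5]{DFK}. In each case the $b_j$ are distinct, and $a_j>0$ exactly when $\nu_j>0$.

\subsection{Discrete ensembles}

The multiple Charlier, Krawtchouk and Meixner ensembles of \cite[Section 5]{DFK} describe non-colliding walks with $m$ distinct drifts. The formulas given there show that $a_j$ is a positive multiple of $\nu_j$ and that the $b_j$ are distinct. For example, $a_j=\nu_j\tau\gamma_j$ and $b_j=1+\tau\gamma_j$ in the Charlier case, where $\tau$ is the rescaled time and the $\gamma_j$ are the drift parameters. Our estimates do not depend on the reference measure, so the lattice causes no difficulty. Theorems \ref{thm:general} and \ref{thm:optimal} give the following.

\begin{corollary}
In each of these five models the CLT holds for every tame $f\in H^s_{\rm loc}$ with $s>s_0$. If all $\nu_j$ are positive, it also holds for every $f\in H^s$, $s>1/2$, with compact support in $\Sigma$. In particular, it then holds for every such compactly supported function that is H\"older continuous with exponent greater than $1/2$.
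\end{corollary}

\end{document}
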